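\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\df}[1]{{\bf \emph{#1}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Classification of Non-Binary Diameter Perfect Codes\\ of Given Weight and Large Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constant-weight code is diameter perfect if it attains the code-anticode bound. For every weight $w$ and every length $n\geq n_0(w)$ we determine all the alphabet sizes $q\geq3$ and all the distances $d$ for which such a code exists. The threshold $n_0(w)$ does not depend on the alphabet. The codes form a two-parameter family of analogs of Steiner systems, and they exist if and only if four explicit arithmetic conditions hold. Most members of this family lie outside the six families described by Etzion. As a consequence, we find the exact alphabet threshold for MDS constant-weight codes, multiple orthogonal arrays constant-weight codes, and codes with $d=w+1$, of large length. It is always $n-w+2$, $n-w+3$, or $n-w+4$.
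\end{abstract}

\section{Introduction}

The sphere-packing bound remains valid when the ball is replaced by any set of the same diameter. This is the \df{code-anticode bound} of Delsarte~\cite{Del73}, and the codes which attain it were named \df{diameter perfect} by Ahlswede, Aydinian, and Khachatrian~\cite{AAK01}. The basic problem in each metric space is to decide which parameters these codes can have. For binary constant-weight codes, Delsarte's conjecture on perfect codes was recently proved~\cite{EZZ26,ZZ26}, and a classification of the diameter perfect codes followed~\cite{John26}. Steiner systems, which are the main examples, exist for all large admissible lengths~\cite{GKLO,Kee14}.

Much less is known about the space J$_q(n,w)$ of words with length $n$ and weight $w$ over an alphabet of size $q\geq3$, with the Hamming distance. Etzion~\cite{Etz22} proved the code-anticode bound for this space and described six families of diameter perfect codes. Two of them have $w\geq n-1$. The other four are the generalized Steiner systems, the MDS constant-weight (MDS-CW) codes, the codes with $d=w+1$, and the multiple orthogonal arrays constant-weight (MOA-CW) codes. He asked whether there are further families, and over which alphabets the known families exist. The second question goes back to~\cite{Etz97} and is also the subject of the recent work~\cite{Alph26}.

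Shi, Xia, and Krotov~\cite{SXK23} found more diameter perfect codes by placing one codeword on each block of a Steiner system. Wang, Etzion, Krotov, and Shi~\cite{WEKS} found the maximum size anticodes for fixed $q$ and large $n$, and showed that other anticodes take over when $q$ grows with $n$. For fixed $q$, Liu and Shangguan~\cite{LS25} constructed approximate generalized Steiner systems, and Wang, Li, and Shi~\cite{WLS26} proved that exact ones exist for all admissible $n\geq n_0(q,w)$. These last two results concern odd distances.

In this paper we solve the existence problem for every distance and every alphabet, assuming only that $n$ is large in terms of $w$. Every diameter perfect code in this range is what we call a Steiner system of type $(a,b)$, and Theorem~\ref{thm:main} gives necessary and sufficient conditions for each type. For a given distance, the type changes at finitely many alphabet sizes, all linear in $n$. The theorem includes these transition points and their neighbors. There a code must be an exact design in one sense and an exact or almost exact design in another, and additional obstructions appear.

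The proof uses the decomposition theorem of Keevash~\cite{Kee18}. It does not apply directly, since the alphabet is unbounded and a symbol may be repeated in a codeword. We first partition the objects to be covered into pieces, each of which has an integral solution. Random labelings of the pieces then yield problems to which the theorem applies. Two devices are borrowed: additional vertices which represent colors~\cite{Kee18}, and a random labeling which bounds the intersections of supports~\cite{WLS26}.

The paper has four more sections. In Section~\ref{sec:class} we define the systems, state the classification, and prove all of it except for the existence of the systems. Section~\ref{sec:tools} collects the tools from design theory. Section~\ref{sec:exist} contains the constructions, first for small alphabets and then for large ones. Section~\ref{sec:conclude} gives conclusions and open problems.

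\section{Maximum Size Anticodes and the Classification}
\label{sec:class}

Throughout, $g\triangleq q-1\geq2$ and $[n]\triangleq\{1,\ldots,n\}$. We rename the nonzero symbols as the elements of $\Z_g$ and call them \df{values}. A \df{pattern} is a triple $(B,I,x)$, where $I\subseteq B\subseteq[n]$ and $x\in\Z_g^I$. It says that the coordinates of $B$ are nonzero and that those of $I$ have the values $x$. We identify it with the set $B\cup\{(i,x_i):i\in I\}$. Its \df{type} is $(|I|,|B|)$ and its size is $|I|+|B|$. Only types $(i,j)$ with $0\leq i\leq j\leq w$ are considered.

The words of J$_q(n,w)$ are the patterns of type $(w,w)$, and the distance between two words $x,y$ is $2w-|x\cap y|$. Let $1\leq d\leq2w$ and
$$T\triangleq 2w-d+1.$$
An $(n,d,w)_q$ code is a subset of J$_q(n,w)$ with all distances at least $d$. Equivalently, no pattern of size $T$ lies in two codewords. An \df{anticode} will be a subset with all distances at most $d-1$. A code $\cC$ and an anticode $\cA$ satisfy $|\cC|\cdot|\cA|\leq\binom nw g^w$~\cite{Etz22}, and $\cC$ is diameter perfect if equality holds for some $\cA$.

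The number of words which contain a given pattern of type $(i,j)$ is
$$A(i,j)\triangleq\binom{n-j}{w-j}g^{w-i}.$$
If $i+j=T$, then these words form an anticode. As noted in~\cite{WEKS},
\begin{equation}
\label{eq:ratio}
\frac{A(i-1,j+1)}{A(i,j)}=\frac{g(w-j)}{n-j}.
\end{equation}

\begin{definition}
Let $0\leq a\leq b\leq w$ and $b\geq1$. A \df{Steiner system of type $(a,b)$}, denoted by S$_q(a,b;w,n)$, is an $(n,2w-a-b+1,w)_q$ code in which every pattern of type $(a,b)$ lies in exactly one codeword.
\end{definition}

By double counting, if $a+b=T$, then an $(n,d,w)_q$ code satisfies
\begin{equation}
\label{eq:size}
|\cC|\leq g^a\binom nb\Big/\binom wb=\binom nw g^w\Big/A(a,b),
\end{equation}
with equality exactly when it is an S$_q(a,b;w,n)$. Hence these systems are diameter perfect. Type $(t,t)$ gives the generalized Steiner systems, and type $(0,b)$ gives the codes of~\cite{SXK23} on the blocks of a Steiner system. The types $(0,w)$, $(1,w)$, and $(a,w)$ with $a\geq2$ give Etzion's codes with $d=w+1$, the MDS-CW codes, and the MOA-CW codes, respectively. Without the distance requirement, we obtain designs of index one in the non-binary Johnson scheme (see~\cite{MT26}).

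\begin{theorem}
\label{thm:main}
For every $w$ there is an $n_0(w)$ such that the following holds for all $n\geq n_0(w)$ and all $q\geq3$. An $(n,d,w)_q$ code is diameter perfect if and only if it is an S$_q(a,b;w,n)$ with $a+b=2w-d+1$. Moreover, with $\rho\triangleq\frac{n-b+1}{w-b+1}$, an S$_q(a,b;w,n)$ exists if and only if all the following conditions hold.
\begin{itemize}
\item[{\bf [C1]}] $\binom{w-j}{b-j}$ divides $g^{\max\{a-j,0\}}\binom{n-j}{b-j}$ for $0\leq j\leq b$.
\item[{\bf [C2]}] If $a\geq1$, then $g(w-b)\leq n-b$.
\item[{\bf [C3]}] If $b\geq a+2$, then $g\geq\rho$, and in the case $g=\rho$ condition {\rm [C1]} holds also for the type $(a+1,b-1)$.
\item[{\bf [C4]}] If $b=w\geq a+3$, $g=\rho+1$, and $g$ is odd, then $\gcd(g,(w-a-1)!)=1$.
\end{itemize}
\end{theorem}

The first claim follows from~(\ref{eq:size}) and the next lemma. For fixed $q$ the lemma was proved in~\cite{WEKS}. The argument is the classical one of~\cite{EKR61}.

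\begin{lemma}
If $n$ is large in terms of $w$, then the maximum size of an anticode is $A^*\triangleq\max_{a+b=T}A(a,b)$.
\end{lemma}
\begin{proof}
Let $\cA$ be a nonempty anticode. We may assume that no pattern of size $T$ lies in all its words. Every word of $\cA$ contains one of the patterns $p$ of size $T$ of a fixed word. For each such $p$ fix a word $y_p\in\cA$ which does not contain $p$. A word of $\cA$ which contains $p$ also contains an element of $y_p\setminus p$. Hence each word of $\cA$ contains one of $O(1)$ patterns of size $T+1$, and $|\cA|=O(\max\{1/n,1/g\})A^*$. This proves the lemma unless $g$ is bounded in terms of $w$.

Let $g$ be bounded and $b=\lceil T/2\rceil$. Any two supports share at least $b$ coordinates. If no $b$-set lies in all the supports, then the same argument gives $|\cA|=O(n^{w-b-1})$, which is less than $A(T-b,b)$. Otherwise, let $B$ be such a set and consider the restrictions of the words to $B$. Call a restriction good if it is within distance $2b-T\in\{0,1\}$ of all the others. The words with a given bad restriction must all meet one fixed support outside $B$, so there are $O(n^{w-b-1})$ of them. There are at most $g^{2b-T}$ good restrictions, and if there are exactly that many, then none is bad. Each restriction belongs to at most $A(b,b)=\Theta(n^{w-b})$ words. Thus $|\cA|\leq g^{2b-T}A(b,b)=A(T-b,b)$.
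\end{proof}

\begin{lemma}
If an S$_q(a,b;w,n)$ exists, then {\rm [C1]--[C4]} hold.
\end{lemma}
\begin{proof}
A pattern of type $(i,j)$, where $i\leq a$ and $j\leq b$, lies in exactly
\begin{equation}
\label{eq:counts}
g^{a-i}\binom{n-j}{b-j}\Big/\binom{w-j}{b-j}
\end{equation}
codewords. Taking $i=\min\{a,j\}$ gives [C1]. The bound~(\ref{eq:size}) for the two neighboring types, with~(\ref{eq:ratio}), gives the inequalities in [C2] and [C3]. If $b\geq a+2$ and $g=\rho$, then the code attains~(\ref{eq:size}) also for $(a+1,b-1)$, which gives the rest of [C3].

In the situation of [C4] we have $g=n-w+2$. The codewords through a pattern of type $(a+1,w-2)$ use disjoint pairs of the other $g$ coordinates, so there are at most $(g-1)/2$ of them. By~(\ref{eq:counts}) their average number is $\binom g2/g=(g-1)/2$, so equality always holds. For $2\leq i\leq w-a-1$, a pattern of type $(a+1,w-i)$ therefore lies in
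$$\frac{g-1}{2}\binom{g+i-2}{i-2}\Big/\binom i2=\frac{g-1}{i!}\prod_{\ell=1}^{i-2}(g+\ell)$$
codewords. This is not an integer if $i$ is a prime divisor of $g$.
\end{proof}

\section{Preliminaries on Designs and Decompositions}
\label{sec:tools}

\subsection{Designs and signed codes}

A \df{$t$-graph} is a family of $t$-sets, identified with its indicator function. The complete $t$-graph on $v$ points is $K_v^t$, and a \df{$u$-clique} is a copy of $K_u^t$. For an integer function on $t$-sets, the degree of a set is the sum of the function over the $t$-sets containing it. The function is \df{$u$-divisible} if, for all $j\leq t$, the degree of every $j$-set is a multiple of $\binom{u-j}{t-j}$. A \df{$(t,u,\lambda)$-design} is a multiset of $u$-sets which covers every $t$-set $\lambda$ times. It is simple if no $u$-set is repeated. An \df{octahedron} is the function on the transversals of some disjoint ordered pairs which equals $\pm1$ according to the parity of the number of second elements used.

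\begin{theorem}
\label{thm:known}
$~$
\begin{enumerate}
\item {\rm\cite{GJ73,Wil73}} On at least $u+t$ points, every $u$-divisible function on $t$-sets is an integer combination of $u$-cliques. On at least $2t+2$ points, every integer function on $(t+1)$-sets in which all the $t$-sets have degree zero is an integer combination of octahedra.
\item {\rm\cite{Wil99}} Let $H$ be a $t$-graph on at most $v-t$ points. If, for each $j\leq t$, the greatest common divisor of the degrees of the $j$-sets in $H$ divides $\lambda\binom{v-j}{t-j}$, then $\lambda K_v^t$ is an integer combination of copies of $H$.
\item {\rm\cite{GKLO}} For $1\leq t<u$ there is a $\gamma>0$ such that the following holds for large $v$. Let $\Gamma$ be a $t$-graph on $v$ points in which every $(t-1)$-set has degree at least $(1-\gamma)v$. If $\lambda\leq\gamma v$ and $\lambda\Gamma$ is $u$-divisible, then $\lambda\Gamma$ is a sum of distinct $u$-cliques.
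\item {\rm\cite{Kee18}} For given $t\leq\kappa$, an orthogonal array OA$(t,\kappa,g)$, with strength $t$, $\kappa$ columns, and index unity, exists for all large $g$.
\end{enumerate}
\end{theorem}

Put $M\triangleq(w!)^2$. Two facts will be used repeatedly. First, if $t\leq u\leq w$ and all the $(t-1)$-sets have degrees divisible by $M$, then a function on $t$-sets is $u$-divisible. Second, [C1] is preserved when $n$ is replaced by $m\equiv n\pmod M$ and $g$ by a multiple of $\gcd(g,w!)$. Indeed, $\binom{m-j}{i}\equiv\binom{n-j}{i}\pmod{w!}$ for $i\leq w$.

A \df{signed code} is an integer combination of words. Its \df{count} at a pattern is the sum of the coefficients of the words which contain the pattern.

\begin{lemma}
\label{lem:signed}
Consider $m$ coordinates, where $m=w$ or $m\geq2w$, and a set $\cT$ of types which is closed under taking subpatterns. Let $N$ be an integer function on the patterns with types in $\cT$. Assume that the following holds for each pattern $p$ of type $(i,j)\in\cT$.
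\begin{enumerate}
\item If $(i+1,j)\in\cT$, then $N(p)$ is the sum of $N$ over the $g$ ways to give a value to any one coordinate of $p$ which has none.
\item If $(i,j+1)\in\cT$, then $\sum_{z\notin p}N(p\cup\{z\})=(w-j)N(p)$, where $z$ runs over coordinates.
\end{enumerate}
Then $N$ is the count of a signed code of weight $w$.
\end{lemma}
\begin{proof}
Process the patterns $(J,J,x)$ with types in $\cT$ and with no value equal to $0\in\Z_g$, in order of decreasing $|J|$. Let $j$ be maximal with $(|J|,j)\in\cT$. By the second assumption, $B\setminus J\mapsto N(B,J,x)$, where $|B|=j$, is $(w-|J|)$-divisible. It is therefore an integer combination of cliques, by Theorem~\ref{thm:known}(1), or trivially if $m=w$. Turn each clique into a word by adding $J$ with the values $x$ and giving its other coordinates the value $0$. Subtract the count of this signed code from $N$.

The two assumptions are preserved. Now $N(B,J,x)=0$ for all $B$, and the patterns treated earlier are not affected. At the end $N$ vanishes on all the patterns without the value $0$. By the first assumption it vanishes everywhere.
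\end{proof}

\subsection{The decomposition theorem}

Fix $r\geq1$ and a set $R$ of at least $r$ \df{labels}, partitioned into \df{sorts}. Each sort has a domain in a vertex set $V$, and domains may coincide. A \df{placement} is an injection from a subset of $R$ to $V$ which sends each label into its domain. It is full if it is defined on all of $R$. A \df{complex} $\Phi$ is a nonempty set of placements, closed under restrictions and under the permutations of $R$ which preserve the sorts.

An \df{edge} is an $r$-set whose elements carry marks from a fixed finite set, where each mark is reserved for one sort. A \df{template} $H$ is a set of edges on $R$, at most one on each $r$-set. A full placement $\phi$ maps it to a set $\phi H$ of edges on $V$. If $\phi\in\Phi$, then $(H,\phi)$ is a \df{block}. When blocks have weights, the \df{load} of an edge is the total weight of the blocks which contain it.

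\begin{theorem}[{\cite[Theorem 3.1]{Kee18}}]
\label{thm:K}
For each family of templates there is an $h\geq2|R|$, and for each $\omega>0$ there is a $c_0>0$, such that the following holds for large $|V|$. A multiset $G$ of edges, with multiplicities at most $1/\omega$, can be partitioned into blocks if it satisfies the following conditions.
\begin{itemize}
\item[{\bf [K1]}] $G$ is an integer combination of blocks.
\item[{\bf [K2]}] The blocks contained in $G$ can be given weights between $\omega|V|^{r-|R|}$ and $\omega^{-1}|V|^{r-|R|}$, so that the load of each edge of $G$ is its multiplicity times $1\pm c_0$.
\item[{\bf [K3]}] Let $\ell$ be a label. Let $U$ be a set of at most $h$ vertices, each assigned one label whose domain contains it; labels may repeat. Then at least $\omega|V|$ vertices $z\notin U$ in the domain of $\ell$ have the following property. Whenever $\psi\in\Phi$ does not use $\ell$ and sends each of its labels to a vertex of $U$ with that label, its extension $\psi^+$ by $\ell\mapsto z$ lies in $\Phi$, and $\psi^+$ maps into $G$ each template edge whose labels are exactly those of $\psi^+$.
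\end{itemize}
\end{theorem}

In the language of~\cite{Kee18}, the group $\Sigma$ consists of the permutations which preserve the sorts, and the markings are encoded by unit vectors. Each atom is then a single edge, so the system is elementary. Condition [K2] is regularity, and [K3], applied one vertex at a time, gives extendability. We call the requirements on $z$ in [K3] its \df{demands}.

\begin{lemma}
\label{lem:transfer}
If {\rm [K3]} holds and $\Phi$ contains all the placements of at most $r$ labels, then $\phi H$ is an integer combination of blocks for every full placement $\phi$.
\end{lemma}
\begin{proof}
For a full placement $\phi'$ on new vertices and $J\subseteq R$, let $\phi_J$ agree with $\phi$ on $J$ and with $\phi'$ elsewhere. By [K3] we can choose $\phi'$, one vertex at a time, so that $\phi_J\in\Phi$ whenever $|J|\leq r$. The vector $\phi_JH$ is a polynomial of degree at most $r$ in the indicator of $J$. Hence its value at $J=R$ is an integer combination of its values at the sets of size at most $r$.
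\end{proof}

Let $K^t_{m\times L}$ be the $t$-graph on $m$ parts of size $L$ which consists of the \df{transversal} $t$-sets, i.e., those with at most one point in each part.

\begin{lemma}
\label{lem:partition}
Given $t\geq1$ and $m_0\geq t$, there is a finite set $\cM$ of integers $m\geq m_0$ with the following property. Let $L_1,L_2$ be coprime, possibly both equal to $1$, let $\eta>0$ be small enough, and let $n$ be large. Let $Z$ be a $(t+1)$-graph on $[n]$ in which each $t$-set has degree at most $\eta n$. Then $K_n^t$ can be partitioned into copies of graphs $K^t_{m\times L}$, where $m\in\cM$, $m\equiv n\pmod M$, and $L\in\{L_1,L_2\}$, so that the vertex set of no copy contains a member of $Z$.
\end{lemma}
\begin{proof}
Treat each residue class modulo $M$ separately, and consider only integers $m\geq m_0$ in the class. Put one of them, $m_1$, in $\cM$. For each prime $p$ dividing $\prod_j\binom{m_1-j}{t-j}$, consider the vectors formed by the $p$-adic valuations of $\binom{m-j}{t-j}$, $0\leq j\leq t$. By Dickson's lemma only finitely many of these vectors are minimal. Add to $\cM$ one $m$ for each minimal vector.

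For each prime $p$ there are now $m\in\cM$ and $L\in\{L_1,L_2\}$ such that each nonzero degree $\binom{m-j}{t-j}L^{t-j}$ of $K^t_{m\times L}$ has valuation at most that of $\binom{n-j}{t-j}$. By Theorem~\ref{thm:known}(2), $\lambda K_n^t$ is an integer combination of the allowed graphs for some $\lambda$ prime to $p$. This holds for every $p$, so it holds with $\lambda=1$.

Apply Theorem~\ref{thm:K} with one sort, the allowed graphs as templates, and the complex of placements which contain no member of $Z$. Condition [K3] is clear, equal weights give [K2] with error $O(\eta)$, and Lemma~\ref{lem:transfer} gives [K1].
\end{proof}

For $t=0$, such a partition will mean a single set of bounded size $m\geq m_0$, $m\equiv n\pmod M$.

In three applications $\Phi$ and $G$ will be determined by independent random variables. An event holds \df{with high probability} if it fails with probability $\exp(-n^{\Omega(1)})$, so polynomially many such events can be required together. Let $E(H,\phi)$ be the event that $\phi\in\Phi$ and $\phi H\subseteq G$. It will depend on $O(1)$ variables, and its probability will be $0$ or at least a constant $p_0$. The \df{balancing weights} with parameter $y$ give $(H,\phi)$ the weight $y/\Pr(E(H,\phi))$ when this event occurs.

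\begin{lemma}
\label{lem:weights}
Consider some of the templates, with all the full placements. Let an edge $e$ lie in $\phi H$ for $N_e$ of these pairs, and let the event $e\in G$ depend on a single variable $X_e$. Assume the following, where $\zeta<1$.
\begin{enumerate}
\item For all but $\zeta N_e$ of the $N_e$ pairs, $E(H,\phi)$ is the intersection of the event $e\in G$ with an event of positive probability which does not depend on $X_e$.
\item Each other variable affects $O(N_e/n)$ of these events.
\end{enumerate}
Then, with high probability, either $e\notin G$ or its load under the balancing weights is
$$\bigl(1+O(\zeta/p_0)+o(1)\bigr)\,yN_e/\Pr(e\in G).$$
\end{lemma}
\begin{proof}
Fix a value of $X_e$ for which $e\in G$. Each pair as in the first assumption has expected weight $y/\Pr(e\in G)$, and every weight is at most $y/p_0$. The squares of the largest changes which the other variables can make in the load sum to $O(y^2N_e^2/n)$. The claim follows from McDiarmid's inequality~\cite{McD89}.
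\end{proof}

The same inequality gives [K3] with high probability if, for each $U$ and $\ell$, there are $\Omega(n)$ vertices $z$ such that each meets its demands with probability bounded away from zero, the demands of each involve $O(1)$ variables, and each variable is involved for $O(1)$ of these vertices.

\section{Existence of Steiner Systems of Type $(a,b)$}
\label{sec:exist}

Assume that [C1]--[C4] hold and that $n$ is large. If $T=1$, take words whose supports partition $[n]$. If $T=2w$, take all the words, and if $T=2w-1$, take those whose values sum to zero. From now on $2\leq T\leq2w-2$.

\subsection{Small alphabets}

\begin{lemma}
\label{lem:small}
There is an $\varepsilon=\varepsilon(w)>0$ such that an S$_q(a,b;w,n)$ exists if $g\leq\varepsilon n$.
\end{lemma}
\begin{proof}
Take $\varepsilon<1/w$. By [C3] we have $b\in\{a,a+1\}$, and so $a\geq1$. By Lemma~\ref{lem:partition}, partition $K_n^b$ into cliques of sizes $m\equiv n\pmod M$, where $2w\leq m\leq\kappa$ and $\kappa=\kappa(w)$. Write $g=g_0g_1$, where $g_0=\gcd(g,w!)$ if an OA$(a,\kappa,g/g_0)$ exists, and $g_0=g$ otherwise. By Theorem~\ref{thm:known}(4), $g_0$ is bounded. In both cases there is an OA$(a,\kappa,g_1)$. Regard the values as pairs in $\Z_{g_0}\times\Z_{g_1}$.

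Let $r=b$ and $R=[\kappa]\times\Z_{g_0}$. Each label is its own sort and mark, and has domain $[n]$. For each set of $w$ labels with distinct first entries, take the template formed by all its $b$-subsets. Make the following independent uniform choices.
\begin{itemize}
\item Each clique gets an injection $\pi$ into $[\kappa]$. If $b=a+1$, then each of its $b$-sets $B$ also gets an element $c_B\in\Z_{g_0}$. Together these form one variable.
\item Each $(b+1)$-set of coordinates gets an injection into $R$, as in~\cite{WLS26}.
\end{itemize}
Let $O_B=\Z_{g_0}^B$ if $b=a$, and let $O_B$ be the set of vectors with sum $c_B$ if $b=a+1$. For each $B$ and $\sigma\in O_B$, put in $G$ the edge on $B$ in which $i$ has the mark $(\pi(i),\sigma_i)$, where $\pi$ belongs to the clique of $B$. Let $\Phi$ consist of the placements which agree with the chosen injection on each of their $(b+1)$-sets.

By Lemma~\ref{lem:signed}, each clique carries a signed code over $\Z_{g_0}$ whose count at $(B,B,\sigma)$ is the indicator of $O_B$. The other counts are given by~(\ref{eq:counts}) with $m$ and $g_0$, and they are integers by [C1]. Labeling these signed codes by $\pi$ expresses $G$ as an integer combination of placed templates.

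In [K3], for all but $O(1)$ vertices $z$, the sets $B'\cup\{z\}$ with $B'\subseteq U$ and $|B'|=b-1$ lie in distinct cliques. Their demands are then independent, and [K3] holds with high probability. Lemma~\ref{lem:weights} applies with $\zeta=O(1/n)$, since every other relevant set in a placement through $e$ has a vertex outside $e$. Both $N_e$ and $\Pr(e\in G)$ are the same for all the placed template edges, so [K2] holds with error $o(1)$. Fix such $G$ and $\Phi$.

We decompose the same $G$ once for each row $x$ of the orthogonal array. A block gives a word: a coordinate which it covers with the label $(k,\sigma)$ gets the value $(\sigma,x_k)$. We maintain the following property.
\begin{quote}
$(*)$ Two words from the same row share at most $b$ coordinates. Two words from rows which agree in exactly $j<a$ places share at most $T-j-1$ coordinates.
\end{quote}
The first statement is automatic. Two blocks whose words share $b+1$ coordinates label them in the same way, and so they have a common edge.

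When row $x$ is reached, call a set of $b+i$ coordinates, $1\leq i\leq a$, forbidden if it lies in an earlier word whose row agrees with $x$ in at least $a-i$ places. A given $(b+i-1)$-set lies in $O(g)$ such words. To see this, fix the $a-i$ places and the entry of the row in one more place. If $i=1$, this determines the row and leaves at most $g_0^a$ words. If $i\geq2$, it leaves at most one word by $(*)$.

Delete from $\Phi$ the placements which contain a forbidden set. This loses $O(\varepsilon n)$ vertices in [K3] and changes the loads by $O(\varepsilon)$, and [K1] follows from Lemma~\ref{lem:transfer}. For small $\varepsilon$, Theorem~\ref{thm:K} gives a decomposition, and $(*)$ is preserved.

By $(*)$, two words from different rows meet in at most $T-1$ elements. If two words from one row share $b$ coordinates, then they carry distinct members of $O_B$, and so they agree in at most $a-1$ values. If they share fewer, then they meet in at most $2b-2\leq T-1$ elements. We obtain an $(n,d,w)_q$ code with $g_1^ag_0^a\binom nb/\binom wb$ codewords, as required.
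\end{proof}

\subsection{Alphabets of linear size: partition into pieces}
\label{sec:pieces}

In this subsection and the next one, $\varepsilon n\leq g\leq2n$, and we exclude the situation of [C4], in which $b=w\geq a+3$ and $g=\rho+1$ is odd. We use constants $1/n\ll\eta\ll\zeta\ll1/m_0\ll1/w$, chosen from right to left. The implied constants in $O(\eta n)$ and $O(\zeta n)$ depend only on $w$. We distinguish between three cases.
\begin{itemize}
\item[{\bf I.}] $b\geq a+2$ and $g\leq\rho+\eta n$. Put $(\alpha,\beta)=(a,b)$ and $\lambda=\rho$, an integer by [C1].
\item[{\bf II.}] $a\geq1$, $b<w$, and $g(w-b)\geq n-b-\eta n$. Put $(\alpha,\beta)=(a-1,b+1)$ and $\lambda=g$.
\item[{\bf III.}] Neither holds. Put $(\alpha,\beta)=(a,b)$.
\end{itemize}
The type $X\triangleq(\alpha,\beta)$ is called \df{critical}. In Cases I and II the type $Y\triangleq(\alpha+1,\beta-1)$ is also critical, and $A(X)/A(Y)=1+O(\eta)$. By~(\ref{eq:ratio}), every noncritical type of size $T$ satisfies
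\begin{equation}
\label{eq:slack}
A(i,j)\leq(1-\delta)A(a,b).
\end{equation}
Here $\delta>0$ depends only on $w$ in Cases I and II, and on $w$ and $\eta$ in Case III.

\begin{definition}
A \df{piece} is a set of critical patterns on a bounded set of coordinates, such that some signed code on these coordinates has count $1$ on the piece and $0$ on all the other critical patterns.
\end{definition}

We will partition the critical patterns into pieces and a sparse \df{leave} which has no pattern of type $(a,b)$. In Case III, partition $K_n^b$ into cliques by Lemma~\ref{lem:partition}. By Lemma~\ref{lem:signed} and~(\ref{eq:counts}), the $X$-patterns on each clique form a piece. We call these pieces \df{ordinary}. The leave is empty, and we put $Z=\varnothing$.

In the rest of this subsection we consider Cases I and II. Put
$$s\triangleq n-\beta+1-\lambda(w-\beta+1),\qquad\mu\triangleq g-\lambda,$$
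$$k\triangleq\beta-\alpha-2,\qquad u\triangleq w-\alpha-1,\qquad v\triangleq n-\alpha-1.$$
Then $0\leq k<u$ and $0\leq s,\mu\leq\eta n$. Also $s=0$ in Case I and $\mu=0$ in Case II. In both cases [C1] implies that
\begin{equation}
\label{eq:common}
g^{\max\{\alpha-j,0\}}\,\lambda\binom{n-j}{\beta-1-j}\Big/\binom{w-j}{\beta-1-j}\in\Z,\qquad0\leq j\leq\beta-1.
\end{equation}
In particular, $\lambda K_v^k$ is $u$-divisible. The next lemma will determine the $Y$-patterns of the leave.

\begin{lemma}
\label{lem:idle}
There are $k$-graphs $\Gamma_c$, $c\in\Z_g$, on $v$ points such that each $k$-set lies in exactly $\mu$ of them, each $K_v^k-\Gamma_c$ is $u$-divisible, and each $(k-1)$-set has degree $O(\eta n)$ in each $\Gamma_c$.
\end{lemma}
\begin{proof}
If $\mu=0$, then $K_v^k$ is $u$-divisible, by [C3] in Case I and by [C1] in Case II. The case $k=0$ is trivial. So assume that we are in Case I with $k,\mu\geq1$.

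Let $r_0$ be the least nonnegative residue of $v-k+1=n-b+2$ modulo $u-k+1=w-b+2$. If $r_0=u-k$, then [C1] for $j=b-2$ shows that $w-b+2$ divides $2$. Then $b=w$ and $\rho+1$ is odd, so $\mu\neq1$ by our exclusion. Hence we can choose $\mu_0\equiv\mu\pmod M$ with
\begin{equation}
\label{eq:room}
1\leq\mu_0\leq\min\{\mu,M+1\},\qquad r_0+1\leq\mu_0(u-k).
\end{equation}

We claim that for large $m\equiv v\pmod M$ there is a $k$-graph $\Lambda_m$ on $m$ points such that $K_m^k-\Lambda_m$ is $u$-divisible and the average degree of the $(k-1)$-sets in $\Lambda_m$ is at most $r_0+\frac12$. For $k=1$ take $r_0$ points. For $k\geq2$, partition $K_m^{k-2}$ into cliques of bounded sizes congruent to $m$ modulo $M$. Let $\Theta$ consist of the $(k-1)$-sets which lie in none of these cliques. The degree of each $j$-set in $\Theta$, $j\leq k-2$, is a multiple of $M/(k-1-j)$. By Theorem~\ref{thm:known}(3), some family of distinct $k$-sets covers exactly the members of $\Theta$, each $r_0$ times. Let $\Lambda_m$ consist of this family and of the $O(m^{k-2})$ $k$-sets inside the cliques. In $K_m^k-\Lambda_m$, a member of $\Theta$ has degree $m-k+1-r_0$, a multiple of $u-k+1$, and any other $(k-1)$-set has degree divisible by $M$. By summation, a $j$-set with $j\leq k-2$ has degree divisible by $M/((k-j)(k-1-j))$, and so by $w!$. This proves the claim.

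Apply Theorem~\ref{thm:K} with $r=k$, two sorts whose domains are the $v$ points and the set $\Z_g$ of colors, and the complex of all the placements. Let $G$ contain each $k$-set of points $\mu_0$ times, and each $(k-1)$-set together with each color once. One template is a $u$-clique. For each size $m\equiv v\pmod M$ given by Lemma~\ref{lem:partition} with $t=k-1$, take also the template formed by $\Lambda_m$ and by all the $(k-1)$-subsets of its $m$ points, each joined to the same color label.

Condition [K3] is trivial. For [K1], partition $K_v^{k-1}$ into cliques of these sizes and put $\Lambda_m$ on each clique. The union $\Lambda$ of these graphs has a $u$-divisible complement, since removing the complete $k$-graphs on the cliques leaves $(k-1)$-degrees divisible by $M$. Use this partition in each color. What remains of $G$ is
$$\mu_0K_v^k-g\Lambda=g(K_v^k-\Lambda)-(\lambda+\mu-\mu_0)K_v^k,$$
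which is $u$-divisible and hence an integer combination of $u$-cliques. For [K2], give all the blocks with colored edges the same weight, so that these edges have load $1$. Each $k$-set then has the same load, which is at most $g(r_0+\frac12)/(v-k+1)$. By~(\ref{eq:room}) this is at most $\mu_0-\frac1{4w}$. Equal weights on the $u$-cliques supply the rest.

In the resulting decomposition, let $\Gamma_c$ initially be the union of the copies of $\Lambda_m$ with color $c$. Its complement is $u$-divisible and its $(k-1)$-degrees are bounded. Take the $u$-cliques of the decomposition, together with $(\mu-\mu_0)/M$ copies of a $(k,u,M)$-design. Add these cliques one at a time, each to a uniformly random $\Gamma_c$ among those which have no $k$-set in common with it. At most $\binom uk\mu\leq g/2$ colors are excluded at each step. A $(k-1)$-set lies in at most $\mu v$ of the cliques, so the degree bound holds with high probability by Chernoff's inequality.
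\end{proof}

A \df{slot} is a triple $(B,I,c)$, where $I\subseteq B$, $|I|=\alpha+1$, $|B|=\beta-1$, and $c\in\Z_g$ is its color. It stands for all the $Y$-patterns $(B,I,x)$ with $\sum_ix_i=c$. For each $I$ put a copy of the family $(\Gamma_c)$ on $[n]\setminus I$, and call the slot \df{idle} if $B\setminus I\in\Gamma_c$. The patterns of the idle slots go to the leave.

Next we choose pieces which absorb the remaining divisibility defects. Let $s_0$ be the least nonnegative residue of $s$ modulo $M$. Let $Z$ be a simple $(\beta-1,\beta,s-s_0)$-design on $[n]$, given by Theorem~\ref{thm:known}(3). The $X$-patterns on its members go to the leave. Choose distinct primes $L_1,L_2\geq1/\zeta$, both congruent to $1$ modulo $M$, before choosing $\eta$. By Lemma~\ref{lem:partition}, partition $K_n^{\beta-1}$ into graphs $K^{\beta-1}_{m\times L}$ which avoid $Z$, and call them \df{seeds}. The numbers $m$ are bounded in terms of $w$ alone. The $\beta$-sets of a seed are its transversal ones. For a seed put
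$$\lambda'\triangleq\frac{(m-\beta+1)L-s_0}{w-\beta+1}.$$
A $(\beta-1)$-set of this seed lies in exactly
\begin{equation}
\label{eq:rest}
n-\beta+1-(m-\beta+1)L-(s-s_0)=(w-\beta+1)(\lambda-\lambda')\equiv0\pmod M
\end{equation}
$\beta$-sets which belong neither to $Z$ nor to a seed. Thus $\lambda'$ is an integer congruent to $\lambda$ modulo $w!$, and~(\ref{eq:common}) holds with $m$, $\lambda'$, and $\gcd(g,w!)$ in place of $n$, $\lambda$, and $g$.

The rows of a Reed-Solomon OA$(\beta-1,m,L)$ partition the seed into $m$-cliques, called \df{cells}. For each cell $C$ and each $(\alpha+1)$-set $I\subseteq C$, take a $(k,u,\lambda')$-design on $C\setminus I$. It exists by~(\ref{eq:common}) and Theorem~\ref{thm:known}(3), as a union of designs of index at most $w!$. Give its blocks distinct colors. A block of color $c$ assigns to the seed the slots $(B,I,c)$ for which $B\setminus I$ lies in the block. Choose the colors successively, and independently for different cells, each uniformly among the at least $g/2$ colors which are unused in this design and assign no idle slot. Each pair $(B,I)$ of the seed receives $\lambda'$ slots.

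The next lemma will determine the $X$-patterns of the leave on a seed.

\begin{lemma}
\label{lem:omit}
On the $m$ coordinates of a cell there is a set $O$ of $X$-patterns such that each pattern of type $(\alpha,\beta-1)$ lies in exactly $s_0$ of them. It is a disjoint union of \df{batches}, and on each $\beta$-set each batch is the count, on $X$-patterns, of a signed code of weight $\beta$. If $\alpha\geq1$, then the batches can be divided into $L$ classes so that, when one value of a pattern is varied, at most $g/L+O(1)$ of the resulting patterns lie in any one class.
\end{lemma}
\begin{proof}
Assume that $s_0>0$, and write $g=g_0g_1$ with $g_0=\gcd(g,w!)$. For $j\leq\beta-1$,
$$\frac{s_0}{\beta-j}\binom{m-j}{\beta-1-j}=L\binom{m-j}{\beta-j}-\binom{w-j}{\beta-j}\lambda'\binom{m-j}{\beta-1-j}\Big/\binom{w-j}{\beta-1-j}.$$
By~(\ref{eq:common}) this becomes an integer when multiplied by $g_0^{\max\{\alpha-j,0\}}$. Hence Lemma~\ref{lem:signed} gives a signed code of weight $\beta$ over $\Z_{g_0}$ whose count $f$ equals $s_0$ on the type $(\alpha,\beta-1)$. For an $\alpha$-set $I$, let $\cD_I$ be the set of simple $(k+1,k+2,s_0)$-designs on the other $m-\alpha$ coordinates. For each $\xi\in\Z_{g_0}^I$, the function $f_{I,\xi}:B\setminus I\mapsto f(B,I,\xi)$, where $|B|=\beta$, is a signed design with these parameters. So $\cD_I\neq\varnothing$ by Theorem~\ref{thm:known}(3). If $\alpha=0$, let $O$ be one such design, regarded as one batch.

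Let $\alpha\geq1$. Every octahedron is a difference of two members of $\cD_I$. Indeed, take $k+2$ disjoint copies of $\Z_2\times\Z_{s_0}$ and the transversals whose first entries sum to zero. Complete them to a member of $\cD_I$ by Theorem~\ref{thm:known}(3). Then exchange the even and the odd transversals among those whose second entries are all zero. By Theorem~\ref{thm:known}(1), $f_{I,\xi}$ is therefore an integer combination of members of $\cD_I$ with coefficient sum $1$. The coefficients are bounded, since only finitely many parameters $m,s_0,g_0$ occur.

The number $\Delta\triangleq|\cD_I|$ does not depend on $I$, and the sum of all the members of $\cD_I$ is a constant function $\Delta'$, also independent of $I$. Split $\Z_{g_1}$ into sets of size $\Delta$ and one exceptional set of size $r_1+r_2\Delta$, where $0\leq r_1<\Delta$ and $r_2$ is a large constant. For each $(I,\xi)$, assign the members of $\cD_I$ bijectively to the elements of each set of size $\Delta$. To the elements of the exceptional set assign members whose sum is $r_1f_{I,\xi}+r_2\Delta'$. This is possible since $r_2$ is large.

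Regard the values as pairs in $\Z_{g_0}\times\Z_{g_1}$. Put $(B,I,(\xi,\theta))$ in $O$ if $B\setminus I$ belongs to the design assigned to $\sum_i\theta_i$ for $(I,\xi)$. Each set of the splitting defines a batch. Fix $B$ and $J\subsetneq I$, and sum the indicator of a batch over the values on $I\setminus J$. The result is
$$g_1^{\alpha-|J|-1}\bigl(r_1f(B,J,\xi|_J)+r_2\Delta'g_0^{\alpha-|J|}\bigr),$$
with $(r_1,r_2)$ replaced by $(0,1)$ for a nonexceptional batch. This does not depend on $I$, so Lemma~\ref{lem:signed}, with length and weight $\beta$, gives the required signed code. Finally, distribute the batches evenly among $L$ classes.
\end{proof}

Identify the cells of a seed with each other through the parts, and use the same $O$ in all of them. Let $O_\tau$, $\tau\in\Z_L$, be the unions of the classes; if $\alpha=0$, let $O_0=O$ and let the others be empty. On any $\beta$ parts, the cells induce a family $Q_0$ of $\beta$-sets which covers each transversal $(\beta-1)$-set once. Cyclic shifts of one part give families $Q_\tau$ with the same property, which partition the $\beta$-sets on these parts. On each member of $Q_\tau$, send the patterns of $O_\tau$ to the leave, and assign the other $X$-patterns to the seed.

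\begin{lemma}
\label{lem:seed}
The patterns assigned to a seed form a piece, with a signed code whose supports are transversal.
\end{lemma}
\begin{proof}
On one cell, apply Lemma~\ref{lem:signed} to the following function $N$. On $X$-patterns it is $L$ minus the indicator of $O$, and on the types $(i,\beta)$ it is obtained by summing over values. This is well defined by Lemma~\ref{lem:omit}. For $|I|=\alpha+1$, let $N(B,I,x)$ be the number of blocks of color $\sum_ix_i$ which contain $B\setminus I$ in the design attached to $I$. On a type $(i,j)$ with $i\leq\alpha$ and $j\leq\beta-1$, let
$$N=g^{\alpha-i}\lambda'\binom{m-j}{\beta-1-j}\Big/\binom{w-j}{\beta-1-j}.$$
These are integers by~(\ref{eq:common}). The assumptions of Lemma~\ref{lem:signed} follow from the design equations and from $(m-\beta+1)L-s_0=(w-\beta+1)\lambda'$.

The sum of these signed codes over the cells is correct on the $Y$-patterns. Its error on the $X$-patterns is a sum of products of a function $Q_\tau-Q_0$ with the count of a signed code on the same $\beta$ parts. All the $(\beta-1)$-degrees of $Q_\tau-Q_0$ vanish, so it is an integer combination of octahedra with one pair in each part. It suffices to correct the product of one octahedron with one word of weight $\beta$. Extend its $2^\beta$ signed words by the same $w-\beta$ coordinates from other parts, with fixed values. All the critical patterns cancel, except for the required $X$-patterns.
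\end{proof}

\begin{lemma}
\label{lem:ordinary}
The $\beta$-sets outside $Z$ and the seeds can be partitioned into $w$-cliques $S$, with a color $c(S,I)$ for each $(\alpha+1)$-set $I\subseteq S$, so that the slots $(B,I,c(S,I))$, $I\subseteq B\subseteq S$, are exactly the slots which are neither idle nor assigned to seeds, each taken once.
\end{lemma}
\begin{proof}
Call the slots which are idle or assigned to seeds unavailable. If the color of a slot is varied, then $\mu+\lambda'=O(\eta n)$ of the results are unavailable. The same bound holds with high probability if a coordinate of $B\setminus I$ is varied, by Lemma~\ref{lem:idle} and the random choice of colors in the cells. For each $I$, rename all its colors by adding an independent uniform element of $\Z_g$. By Chernoff's inequality, the bound then holds also if a coordinate of $I$ is varied.

Apply Theorem~\ref{thm:K} with $r=\beta$, two sorts with domains $[n]$ and $\Z_g$, and the complex of all the placements. A slot is the edge $B\cup\{c\}$ in which the elements of $I$ have a special mark. Let $G$ consist of the remaining $\beta$-sets and slots. The template has $w$ coordinate labels and a color label for each $(\alpha+1)$-subset of them. Its edges are the $\beta$-sets and the slots of one colored clique. The bounds above and~(\ref{eq:rest}) give [K3]. Since $(n-\beta+1)/((w-\beta+1)g)=1+O(\eta)$, they also give [K2] with equal weights.

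For [K1], the remaining $\beta$-sets form an integer combination of $w$-cliques by~(\ref{eq:rest}). Give each clique distinct colors in any way, and subtract the result from $G$. For each $I$ we are left with $u$-divisible functions $D_c$, $c\in\Z_g$, on the $k$-subsets of $[n]\setminus I$. Each pair $(B,I)$ had $\lambda-\lambda'$ slots in $G$, so $\sum_cD_c=0$ by~(\ref{eq:rest}). By Theorem~\ref{thm:known}(1), what is left is an integer combination of terms of the form ``a $u$-clique in color $c$ minus the same clique in color $0$''. Such a term is the difference of two blocks which differ only in the color of $I$.
\end{proof}

The $X$-patterns on such a clique $S$, together with the patterns of its slots, form a piece, which we call ordinary. Indeed, apply Lemma~\ref{lem:signed} on $S$, with $N=g^{\alpha-i}$ on the patterns with $i\leq\alpha$ values, and with the indicator of $\sum_ix_i=c(S,I)$ on those with $\alpha+1$ values. This completes the partition. The leave has no pattern of type $(a,b)$, since $s=0$ in Case I and $\mu=0$ in Case II.

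A \df{line} is the set of patterns obtained from one pattern in one of two ways: by varying one value (a value line), or by varying one coordinate, which keeps its value if it has one. Shift the colors of each $I$ once more by independent uniform elements of $\Z_g$. The pieces remain pieces, and with high probability they have the following properties.
\begin{itemize}
\item[{\bf [P1]}] Each $(\beta-1)$-set lies in $O(\zeta n)$ $\beta$-sets which belong to no ordinary piece. On a $\beta$-set outside $Z$, each value line of $X$-patterns has $O(\zeta n)$ members in the leave.
\item[{\bf [P2]}] Each line of $Y$-patterns has $O(\zeta n)$ members outside the ordinary pieces, and $O(1)$ members in any one piece.
\item[{\bf [P3]}] Given a $(\beta-1)$-set $B$, an $\alpha$-set $J\subseteq B$, and a color $c$, there are $o(n)$ coordinates $z$ for which $B\cup\{z\}$ lies in an ordinary piece $S$ with $c(S,J\cup\{z\})=c$.
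\end{itemize}
Here [P1] follows from the construction and Lemma~\ref{lem:omit}, and [P2] follows as at the beginning of the last proof. In [P3], the events for different $z$ are independent and have probability at most $1/g$.

\subsection{Alphabets of linear size: from pieces to codewords}
\label{sec:words}

We now treat the three cases together. In Case III there is no leave, there are no seeds, the statements about $Y$-patterns are omitted, and all the errors $O(\zeta)$ below are $o(1)$. In Cases I and II, the constants $p_0$ and $\omega$ below depend only on $w$. Hence $\zeta$ can be chosen so that the errors are within the tolerance of Theorem~\ref{thm:K}.

Given $\kappa\geq w$, take coordinate labels $1,\ldots,\kappa$ with domain $[n]$, and value labels $1',\ldots,\kappa'$, each with its own copy of $\Z_g$ as a domain. Each label is its own sort and mark, and $r=T$. A pattern $(B,I,x)$ of size $T$, \df{labeled} by an injection $\pi:B\to[\kappa]$, is an edge. It consists of each $i\in B$ with the label $\pi(i)$, and of each $x_i$, $i\in I$, with the label $\pi(i)'$. Equal values at different coordinates are thus different vertices.

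For each $w$-set $W\subseteq[\kappa]$, let the template $H_W$ consist of all the sets $P\cup\{i':i\in Q\}$ of size $T$ with $Q\subseteq P\subseteq W$. A placed $H_W$ is the set of patterns of size $T$ of one word, with a common labeling. In addition, each single edge of noncritical type is a template.

All the words arise from the same number $F$ of pairs $(H_W,\phi)$. A labeled pattern $e$ of type $(i,j)$ lies in $N_e=FA(i,j)/(\kappa)_j$ of these pairs, where $(\kappa)_j=\kappa(\kappa-1)\cdots(\kappa-j+1)$. We use the balancing weights for the templates $H_W$, with $y=1/(FA(a,b))=\Theta(n^{T-2\kappa})$. If $\Pr(e\in G)=1/(\kappa)_j$, then the load given by Lemma~\ref{lem:weights} is
\begin{equation}
\label{eq:load}
(1+O(\zeta))A(i,j)/A(a,b).
\end{equation}

We apply Theorem~\ref{thm:K} twice. The first application replaces the pieces by words, but allows noncritical patterns to repeat. The second removes these repetitions.

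\begin{lemma}
\label{lem:first}
There is a set $\cC_0$ of words such that each pattern of a piece lies in exactly one of them, no pattern of the leave lies in any, and each pattern of size $T$ lies in $O(1)$ of them.
\end{lemma}
\begin{proof}
Let $\kappa=\kappa(w)$ bound the sizes of the ordinary pieces and the numbers of parts of the seeds. Label each piece independently by a uniform injection into $[\kappa]$ of its coordinates, or of its parts if it is a seed. Let $\Phi$ consist of the placements in which every $\beta$ coordinates form a $\beta$-set of some piece and have the labels given by this piece. Let $G$ contain the patterns of each piece, labeled by the piece. Let it also contain each noncritical labeled pattern which lies in $\Phi$, with a large constant multiplicity $\nu$.

For [K3], condition on the $O(1)$ variables which determine $\Phi$ on $U$. First let $\ell$ be a value label. The coordinates of a demanded $X$-pattern are already labeled correctly, so it only has to avoid the leave. By [P1] and [P2], for all but $O(\zeta n)$ choices of $z$ this holds, and the demanded $Y$-patterns lie in ordinary pieces on which we did not condition. If two of these patterns have different coordinate sets and lie in one piece, then this piece has at least $\beta$ coordinates in $U$. This happens for $O(1)$ choices of $z$.

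Now let $\ell$ be a coordinate label. The demands prescribe labels on some $\beta$-sets through $z$ and on some $Y$-patterns through $z$. For all but $O(\zeta n)$ choices of $z$, all of them lie in ordinary pieces $S$ with $|S\cap U|\leq\beta-1$. We check that the labels prescribed in one piece $S$ are distinct. This is clear if a demanded $\beta$-set lies in $S$, since that set contains $S\cap U$. Otherwise a repetition requires two $Y$-patterns of $S$ with different coordinate sets. Then $B\triangleq S\cap U$ has size $\beta-1$, and $c(S,I)$ has a prescribed value $c$ for some $I\subseteq B\cup\{z\}$. If $z\notin I$, then the slot $(B,I,c)$ determines $S$, and there are $O(1)$ such $z$. If $z\in I$, then there are $o(n)$ such $z$ by [P3].

For both kinds of labels, each remaining $z$ meets its demands with probability bounded away from zero, and each piece is involved for $O(1)$ of these $z$. So [K3] holds with high probability.

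For [K2], let $e$ be a labeled pattern of a piece and consider the pairs $(H_W,\phi)$ through $e$. Every $\beta$-set of coordinates of $\phi$, other than the coordinate set of $e$, has a coordinate outside $e$. Every other critical pattern of $\phi H_W$ has a vertex outside $e$, and so it varies along a line. By [P1] and [P2], for all but a fraction $O(\zeta)$ of the pairs, the leave is avoided, and these $\beta$-sets and the other $Y$-patterns lie in ordinary pieces different from the piece of $e$. Each other piece is involved in a fraction $O(1/n)$ of the pairs. Hence Lemma~\ref{lem:weights} applies, and by~(\ref{eq:load}) the critical edges have load $1+O(\zeta)$. The noncritical edges have load $O(1)$, which we may assume to be at most $\nu-1$. By [K3], each of them lies in $\Theta(n^{2\kappa-T})$ single-edge blocks. Equal weights on these blocks raise its load to $\nu$.

For [K1], label the signed code of each piece by the injection of the piece. By [K3] its words extend to blocks. The sum of these signed blocks agrees with $G$ on the critical edges, and single-edge blocks correct the rest. Let $\cC_0$ consist of the words given by the blocks $(H_W,\phi)$ in a decomposition of $G$.
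\end{proof}

\begin{lemma}
\label{lem:second}
Under the assumptions of Section~\ref{sec:pieces}, an S$_q(a,b;w,n)$ exists.
\end{lemma}
\begin{proof}
Apply independent uniform permutations of $\Z_g$ in the $n$ coordinates, both to $\cC_0$ and to the leave. With high probability the following two properties hold.
\begin{enumerate}
\item The leave has $O(\zeta n)$ members on each line, except for the value lines on members of $Z$.
\item For each pattern $p$ of size $T-1$ and each value $\sigma$, there are $o(n)$ coordinates $z$ such that some word of $\cC_0$ contains $p$ and has the value $\sigma$ at $z$.
\end{enumerate}
The first property is inherited from [P1] and [P2], unless the varying coordinate $z$ has a value. In that case fix the permutations on the other coordinates of the pattern. Except for the $O(\eta n)$ choices of $z$ which give a member of $Z$, the patterns of the line lie in the leave independently, each with probability $O(\zeta)$. For the second property, $p\cup\{z\}$ lies in $O(1)$ words, so each $z$ outside $p$ is counted independently with probability $O(1/g)$.

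Now take $\kappa=w$, and let $\Phi$ consist of the placements which contain no member of $Z$. Label each word of $\cC_0$ by a uniform bijection to $[w]$, and put its labeled critical patterns in $G$. Label each noncritical pattern of size $T$ which contains no member of $Z$ by a uniform injection, and put it in $G$. All the choices are independent. Thus each pattern occurs in $G$ at most once.

For [K3], discard the $O(\zeta n)$ vertices $z$ which create a member of $Z$ or demand a pattern of the leave. Different demanded edges are different patterns, since each vertex of $U$ has only one label. We claim that for all but $o(n)$ choices of $z$, no two of them lie in one word of $\cC_0$. Take two of these patterns, delete from them the varying value, or the varying coordinate together with its value, and let $p$ be the union of what remains.
\begin{itemize}
\item If $|p|\geq T$, then $p$ lies in $O(1)$ words, which account for $O(1)$ choices of $z$. This is always the case unless $z$ is a coordinate which has a value in at least one of the two patterns.
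\item If $|p|=T-1$, then the second property applies.
\item If $|p|=T-2$, then the two patterns differ only in the value at $z$, so no word contains both.
\end{itemize}
This proves the claim. The demands of each remaining $z$ are independent, and each variable is involved for $O(1)$ choices of $z$. Hence [K3] holds with high probability.

A word contains $O(1)$ patterns of any line. Together with the first property, this shows that Lemma~\ref{lem:weights} applies to all the edges. By~(\ref{eq:load}) and~(\ref{eq:slack}), the critical edges have load $1+O(\zeta)$ and the other edges have load at most $1-\delta/2$. Single-edge blocks raise the latter loads to $1$, which gives [K2]. The labeled words of $\cC_0$ are blocks, and their sum agrees with $G$ on the critical edges. Single-edge blocks correct the rest, which gives [K1].

In a decomposition of $G$, the blocks $(H_{[w]},\phi)$ give words which cover each pattern of size $T$ at most once, and each pattern of type $(a,b)$ exactly once.
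\end{proof}

\subsection{The remaining alphabets and the consequences}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:small} and~\ref{lem:second}, it remains to consider the situation of [C4] and the range $g>2n$. Note that in a system of type $(a,w)$, the codewords supported inside a given set of coordinates form a system of the same type.

Suppose that $b=w\geq a+2$ and that a length $n'$ satisfies $g=n'-w+1$. With $i=w-j$, condition [C1] for the type $(a+1,w-1)$ and the length $n'$ says that $i$ divides $g^{\max\{a+1-j,0\}}\binom{g+i-1}{i-1}$. Since $g\binom{g+i-1}{i-1}=i\binom{g+i-1}{i}$, this holds if $j\leq a$ or $\gcd(g,i)=1$. It fails if $i\leq w-a-1$ is a prime divisor of $g$. Hence the condition is equivalent to
\begin{equation}
\label{eq:gcd}
\gcd(g,(w-a-1)!)=1.
\end{equation}
In the situation of [C4], Lemma~\ref{lem:second} therefore gives a system of length $n'=n+1$, and so also one of length $n$.

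If $g>2n$, then [C2] implies that $a=0$ or $b=w$. If $a=0$, then there is a system with $2n$ values, and it remains a system over every larger alphabet. If $b=w$, then Lemma~\ref{lem:second} gives a system of length $\lceil g/2\rceil>n$, and so also one of length $n$.
\end{proof}

Theorem~\ref{thm:main} with $b=w$, together with~(\ref{eq:gcd}), settles the alphabet problem for the last three families of~\cite{Etz22}.

\begin{corollary}
\label{cor:threshold}
Let $3\leq d\leq w+1$ and $n\geq n_0(w)$. An $(n,d,w)_q$ code with $q\geq3$ and $\binom nw(q-1)^{w-d+1}$ codewords exists if and only if $q\geq q^*$, where $q^*$ is given by the first applicable line of
$$
q^*=\begin{cases}
n-w+2&\text{if }\gcd(n-w+1,(d-2)!)=1,\\
n-w+3&\text{if }n-w\text{ is even or }\gcd(n-w+2,(d-2)!)=1,\\
n-w+4&\text{otherwise.}
\end{cases}
$$
\end{corollary}

In the notation of~\cite{Etz22}, $q^*$ is $q_0(w,n)$ for $d=w+1$, it is QMDS$(w,n)$ for $d=w$, and it is $q_0(n,d,w)$ for $d<w$. For $w=3$ and $d=4$ it equals $n-1$ for odd $n$ and $n$ for even $n$, in agreement with the values found there. In particular, for large $n$ the smallest possible alphabet is also the point from which all alphabets are possible. These are the two quantities considered in~\cite{Alph26}.

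\begin{corollary}
Let $1\leq a<b<w$, let $n\geq n_0(w)$ with $n\equiv w\pmod{(w!)^2}$, and let
$$\frac{n-b+1}{w-b+1}<q-1<\frac{n-b}{w-b}.$$
Then there is a diameter perfect $(n,2w-a-b+1,w)_q$ code which belongs to none of the six families of~\cite{Etz22}, and whose supports do not form a Steiner system with one codeword on each block.
\end{corollary}
\begin{proof}
Conditions [C1]--[C4] hold. By~(\ref{eq:ratio}), $(a,b)$ is the only type which attains $A^*$. So the code is not of type $(t,t)$, $(i,w)$, or $(0,j)$. Also $w<n-1$. Finally, its supports cover each $b$-set $g^a>1$ times. If they formed a Steiner system of strength $t>b$, then $g^a=\prod_{j=b}^{t-1}\frac{n-j}{w-j}$. For large $n$ this forces $t=a+b$, which is impossible since each factor exceeds $g$.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclude}

For each weight, we have found all the parameters of non-binary diameter perfect constant-weight codes, apart from finitely many lengths. In this range the result answers the questions of~\cite{Etz22} on further families, on generalized Steiner systems, and on alphabet sizes. Each system also gives the exact value $A_q(n,d,w)=(q-1)^a\binom nb/\binom wb$ of the maximum code size. The proof is not constructive, and it gives no useful estimate of $n_0(w)$. The following problems remain open.

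\begin{enumerate}
\item Classify the diameter perfect codes when $w$ is comparable to $n$. For $w=n$ this includes the existence problem for perfect codes over alphabets whose size is not a prime power.
\item Find the maximum size of an anticode in J$_q(n,w)$ for all lengths.
\item Estimate $n_0(w)$. Does the formula of Corollary~\ref{cor:threshold} hold once $n$ exceeds a polynomial in $w$?
\item Construct explicit systems with $1\leq a\leq b-2$ and $b<w$, especially at the transition points, where one code is a Steiner system of two types.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AAK01} R. Ahlswede, H. K. Aydinian, and L. H. Khachatrian, On perfect codes and related concepts, \emph{Des. Codes Cryptogr.} 22 (2001), 221--237.

\bibitem{Del73} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{EKR61} P. Erd\H{o}s, C. Ko, and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

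\bibitem{Etz97} T. Etzion, Optimal constant weight codes over $Z_k$ and generalized designs, \emph{Discrete Math.} 169 (1997), 55--82.

\bibitem{Etz22} T. Etzion, Non-binary diameter perfect constant-weight codes, \emph{IEEE Trans. Inform. Theory} 68 (2022); arXiv:2109.00613.

\bibitem{EZZ26} T. Etzion, X. Zhang, and W. Zhong, There are no nontrivial perfect codes in the Johnson scheme, arXiv:2609.23128.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{GJ73} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{Kee14} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{Kee18} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{LS25} M. Liu and C. Shangguan, Approximate generalized Steiner systems and near-optimal constant weight codes, \emph{J. Combin. Theory Ser. A} 209 (2025), 105955.

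\bibitem{McD89} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{MT26} R. Misawa and Y. Tanaka, $(r,s)$-designs in the nonbinary Johnson scheme: constructions and linear codes, arXiv:2611.16256.

\bibitem{SXK23} M. Shi, Y. Xia, and D. S. Krotov, A family of diameter perfect constant-weight codes from Steiner systems, arXiv:2212.00048.

\bibitem{WEKS} X. Wang, T. Etzion, D. S. Krotov, and M. Shi, Maximum size $t$-intersecting families and anticodes, arXiv:2503.15116.

\bibitem{WLS26} X. Wang, S. Li, and M. Shi, The existence of generalized Steiner systems, arXiv:2611.26226.

\bibitem{Wil73} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.

\bibitem{Wil99} R. M. Wilson, Signed hypergraph designs and diagonal forms for some incidence matrices, \emph{Des. Codes Cryptogr.} 17 (1999), 289--297.

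\bibitem{ZZ26} X. Zhang and W. Zhong, The last seven open radii for perfect codes in the Johnson scheme, arXiv:2609.23368.

\bibitem{John26} \emph{A complete classification of diameter-perfect codes in Johnson space}, arXiv:2612.48149.

\bibitem{Alph26} \emph{Alphabet sizes of MDS-like constant-weight codes}, arXiv:2612.26472.

\end{thebibliography}

\end{document}
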